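\documentclass[envcountsame, runningheads, a4paper]{llncs}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\playerR}{\texttt{REACH}}
\newcommand{\playerS}{\texttt{SAFE}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\Rf}{\mathcal{C}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Str}{\mathfrak{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\obs}{\operatorname{obs}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\race}{\operatorname{Race}}
\newcommand{\same}{\operatorname{Equal}}
\newcommand{\dec}{\operatorname{Dec}}
\newcommand{\run}{\operatorname{Run}}
\newcommand{\claimloc}{\operatorname{claim}}

\title{Finite Bisimulation Is the Limit of\\ Compositional Game Solving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Limit of Compositional Game Solving}
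\institute{}

\begin{document}
\maketitle

\begin{abstract}
Symbolic algorithms for infinite-state games are typically guaranteed to terminate when the game has a finite bisimulation quotient.
We prove that this condition is necessary for decidability as soon as systems can be composed.
For \emph{every} transition system with an infinite bisimulation quotient, reachability games played on six copies of the system under finite control are undecidable.
Nothing else is assumed about the system, and the games never duplicate, reset or directly compare its states.
If composition has to respect the ownership of states, up to exchanging the players, then the exact boundary for finitely branching systems is finiteness up to alternating simulation equivalence.
We also classify game solving over all computable structures with a decidable theory: it is decidable, $\Sigma^0_1$-complete or $\Pi^1_1$-complete, and it is decidable exactly if all games have finite bisimulation quotients.
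\end{abstract}

\section{Introduction}

Synthesis of programs and controllers leads to two-player games with infinitely many states.
Such games are solved with Horn constraints~\cite{BeyeneCPR14}, unrolling~\cite{FarzanK18}, Craig interpolation~\cite{BaierCFFJS21}, acceleration~\cite{HeimD24} or ranking certificates~\cite{ChatterjeeGKSZ26}, and all of these methods are incomplete.
The standard condition under which a symbolic method can promise an answer is that the game has a finite bisimulation quotient~\cite{deAlfaroHM01}.
It is, for instance, the condition under which Baier et al.~\cite{BaierCFFJS21} prove termination of their causality-based algorithm.
A game of this kind is a finite game in symbolic form, so one would like to know for which data types and background theories a better guarantee is possible.

For a single player, much better guarantees exist.
Vector addition systems have infinite quotients, they can be composed freely, and reachability of a control state is still decidable.
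For two players, the familiar decidable classes each lack one of these features.
Timed games can be composed, but their quotients are finite~\cite{MalerPS95}.
Pushdown games have infinite quotients~\cite{Walukiewicz01}, but admit only one stack.
Single-sided games on vector addition systems admit many counters, but only one player may use them~\cite{AbdullaMSS13}.

In this paper, we show that this pattern has no exceptions.
We fix an arbitrary transition system and let two players operate several copies of it.
A finite-state \emph{referee} sees one of finitely many observations in each copy, decides who moves where, and declares the winner.
If the system has a finite bisimulation quotient, these games are decidable.
Otherwise they are undecidable with six copies.
The reduction from the halting problem is the same for all systems with a given set of observations.

The difficulty is that an arbitrary system offers no operation that resembles counting.
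We store a number in a \emph{pair} of states, as the number of rounds needed to tell them apart in the bisimulation game.
The referee cannot read this number, and one round may change it by any amount.
We therefore store it twice, with the roles of the players exchanged, so that a player who deviates from an exact decrement loses a race between the two representations.
The paper makes three contributions:
\begin{itemize}[topsep=0.5ex]
\item We show that games on six copies of a system are decidable if and only if the system has a finite bisimulation quotient (Theorem~\ref{thm:main} and Corollary~\ref{cor:dichotomy}).
\item We determine the boundary for components that are themselves finitely branching game arenas. Compositions of an arena and its dual are decidable if and only if the arena is equivalent to a finite one under alternating simulation (Theorem~\ref{thm:owner}).
\item We characterize the structures over which logically represented games are decidable, and show that computable structures with a decidable theory give rise to exactly three degrees of difficulty (Theorems~\ref{thm:logic} and~\ref{thm:tri}).
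\end{itemize}

\textbf{Related Work. }
De Alfaro, Henzinger and Majumdar~\cite{deAlfaroHM01} and Henzinger, Majumdar and Raskin~\cite{HenzingerMR05} relate finite quotients to the termination of particular symbolic procedures.
Our lower bounds concern all procedures.
Undecidability is known for many individual models, including games on vector addition systems~\cite{AbdullaBO08}, robot games~\cite{NiskanenPR16}, heap games~\cite{LarssonW13} and register games over $(\mathbb{N},<)$~\cite{ExibardFK21}.
Sa\u{g}lam and Zetzsche~\cite{SaglamZ26} study decidability of games across the storage mechanisms given by graph monoids, and Winkler~\cite{Winkler25} identifies decidable fragments of synthesis modulo theories.
Proofs for individual models exploit the available operations and can achieve smaller dimensions than ours.
Products of infinite systems are studied for first-order logic with reachability in~\cite{WoehrleT07}.
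Our referees correspond to a least-fixed-point fragment of the higher-dimensional $\mu$-calculus~\cite{Otto99} without variable replacement.

The closest general results come from the theory of inductive definitions.
Our races are a game form of Moschovakis' stage comparison theorem~\cite{Moschovakis74}.
McColm~\cite{McColm90} observed that unbounded inductions support arithmetic.
For classes of finite structures, Kolaitis and Vardi~\cite{KolaitisV92} relate bounded inductions to finiteness of the number of $k$-variable types, and Lindell and Weinstein~\cite{LindellW00} use undecidability to separate fixed-point logic from first-order logic; see also~\cite{BhaskarK21}.
Section~\ref{sec:theories} is a counterpart of this work for games and uses its ideas.
Those arguments rely on duplicating elements and choosing fresh ones, and neither operation is available in our first two results.
We also use the alternating evaluation of computation tables~\cite{ChandraKS81}, the embedding of cellular automata into decreasing heaps~\cite{LarssonW13}, and maximal transitions for simulation~\cite{KuceraM02}.
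Enforcing a move by a threat is familiar from equivalence checking~\cite{JancarS08}.

\section{Motivating Example}
\label{sec:motivation}

Consider heaps of stones as in the game of Nim.
The referee can ask a player to take a positive number of stones from a heap, and can see whether a heap is empty.
It cannot see how many stones were taken, and it cannot put any back.

Take three heaps of sizes $x,y_1,y_2$ with $x=y_1+y_2$.
The safety player takes stones from the first heap and the reachability player from the other two.
To decrement $y_1$, the referee asks for one move in $y_1$ and one in $x$.
Afterwards either player may call a \emph{race}, in which both keep taking stones from their own supply.
The caller wins the whole game if their supply lasts strictly longer, and loses it otherwise.
A player who took one stone cannot lose a race called by the opponent, and wins by calling one if the opponent took more.
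Hence each player can guarantee that $y_1$ and $x$ drop by exactly one, or else win.

Two counters that can only be decremented suffice for undecidability.
They address a cell in the computation table of a Turing machine.
The reachability player claims that this cell contains a halting state and supports the claim by naming the contents of three cells in the previous row.
The safety player selects one of them, and the dispute continues until it reaches the initial configuration.

A general system need not contain anything like a heap.
It may, for example, be a single infinite path labelled by the Thue--Morse word.
We will replace a heap by a pair of states, and the removal of stones by a round of the bisimulation game.

\section{Preliminaries}
\label{sec:prelims}

A \emph{reachability game} consists of a set of states, each owned by \playerR{} or \playerS{}, a transition relation, and sets of initial states and goal states.
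The owner of the current state picks a successor.
A state without successors is a \emph{trap}.
\playerR{} wins a play if it visits a goal state, and \playerS{} wins all other plays.
As in~\cite{BaierCFFJS21}, \playerR{} \emph{wins the game} if \playerR{} has a winning strategy from some initial state, and \playerS{} wins it otherwise.

\begin{definition}[System]
A \emph{system} over a finite set $O$ of observations is a tuple $\Sys=\langle S,I,\to,\obs\rangle$, where $I\subseteq S$ is a nonempty set of initial states, $\obs\colon S\to O$, and $\post(s)=\{s'\mid s\to s'\}$ is nonempty for all $s\in S$.
\end{definition}

Systems may be uncountable, infinitely branching or non-computable.
A \emph{bisimulation} is a relation $R$ on states such that, for $(s,t)\in R$, we have $\obs(s)=\obs(t)$, every $s'\in\post(s)$ has some $t'\in\post(t)$ with $(s',t')\in R$, and every $t'\in\post(t)$ has some $s'\in\post(s)$ with $(s',t')\in R$.
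The largest bisimulation is an equivalence, called \emph{bisimilarity}.
The \emph{index} of $\Sys$ is the number of bisimilarity classes of states reachable from $I$.

Transition systems with traps are covered by adding a sink with a fresh observation and a transition to it from every state, itself included.
This increases the index by one.
Finitely many transition labels are covered by recording the last label in the state and in its observation.

\begin{definition}[Referee]
A \emph{referee} $\Rf$ for $k$ copies is a finite set of locations, one of them initial, each carrying one of the following instructions, where $p$ is a player and $1\le i\le k$:
\begin{itemize}[topsep=0.5ex]
\item $\mathsf{choose}(p,L)$: player $p$ picks the next location from the nonempty set $L$;
\item $\mathsf{move}(p,i,\ell)$: player $p$ replaces $s_i$ by a successor, and the next location is $\ell$;
\item $\mathsf{test}(i,\delta)$: the next location is $\delta(\obs(s_i))$;
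\item $\mathsf{win}$ or $\mathsf{lose}$: the play ends.
\end{itemize}
The \emph{composition} $\Rf[\Sys]$ is the resulting game on tuples $(\ell,s_1,\ldots,s_k)$.
It starts in the initial location with all $s_i\in I$, and its goal states are those at $\mathsf{win}$ locations.
\end{definition}

We describe referees by procedures in words.
All hardness statements refer to many-one reductions.
Turing machines are deterministic and start on an empty two-way infinite tape.

\section{Duels}
\label{sec:duels}

We first isolate the properties of heaps that were used in Section~\ref{sec:motivation}.

\begin{definition}[Duel]
A \emph{duel} consists of a set of positions, some of which are \emph{terminal}.
Every non-terminal position has a nonempty family of \emph{options}, each of which is a nonempty set of positions.
In a \emph{round}, the \emph{attacker} picks an option and the \emph{defender} picks the next position from it.
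\end{definition}

For an ordinal $\alpha$, let $D_\alpha$ consist of the terminal positions and the positions that have an option contained in $\bigcup_{\beta<\alpha}D_\beta$.
The \emph{rank} $\rk(x)$ is the least $\alpha$ with $x\in D_\alpha$.
If there is none, we put $\rk(x)=\infty$, which is larger than all ordinals.
A rank is \emph{finite} if it is a natural number.
The terminal positions are those of rank $0$, and $\rk(x)\le n$ holds for $n\in\mathbb{N}$ exactly if the attacker can force a terminal position within $n$ rounds.

\begin{lemma}
\label{lem:round}
Consider a round from a non-terminal position $x$, and call its result $x'$.
\begin{enumerate}[label=(\alph*),topsep=0.5ex]
\item If $\rk(x)\neq\infty$, the attacker can ensure $\rk(x')<\rk(x)$.
\item For every ordinal $\beta<\rk(x)$, the defender can ensure $\rk(x')\ge\beta$. If $\rk(x)=\infty$, the defender can ensure $\rk(x')=\infty$.
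\item If $\rk(x)=n+1$ is finite, then some position has rank $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the definition of rank.
If some option contained only ranks below $\beta$, then $x\in D_\beta$.
This proves (b), since any set of ordinals is bounded.
For (c), let the attacker play as in (a) and the defender as in (b) with $\beta=n$.
\qed
\end{proof}

The \emph{sequential composition} of two duels has positions $x;y$, where $x$ and $y$ are positions of the first and second duel.
Such a position is terminal if both parts are.
A round is played on $x$ if $x$ is not terminal, and on $y$ otherwise.

\begin{lemma}
\label{lem:seq}
The rank of $x;y$ is finite if and only if $\rk(x)$ and $\rk(y)$ are finite, and then it equals their sum.
\end{lemma}
\begin{proof}
If both ranks are finite, the attacker can finish within $\rk(x)+\rk(y)$ rounds by Lemma~\ref{lem:round}(a).
For all natural numbers $m\le\rk(x)$ and $n\le\rk(y)$, the defender can make the duel last at least $m+n$ rounds by Lemma~\ref{lem:round}(b).
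\qed
\end{proof}

Ranks can be compared by running two duels side by side with opposite roles.

\begin{definition}[Race]
Let $x$ and $y$ be positions of two duels.
The games $\race_{\le}(x,y)$ and $\race_{<}(x,y)$ repeat the following steps.
\begin{enumerate}[topsep=0.5ex]
\item If only $x$ is terminal, \playerR{} wins. If only $y$ is terminal, \playerS{} wins. If both are terminal, \playerR{} wins $\race_\le$ and \playerS{} wins $\race_<$.
\item A round is played on $y$, with \playerS{} attacking.
\item A round is played on $x$, with \playerR{} attacking.
\end{enumerate}
Infinite plays are won by \playerS{}.
In the game $\same(x,y)$, \playerS{} decides whether $\race_\le(x,y)$ or $\race_\le(y,x)$ is played.
\end{definition}

\begin{lemma}
\label{lem:race}
Let ${\lhd}\in\{\le,<\}$.
\begin{enumerate}[label=(\alph*),topsep=0.5ex]
\item Suppose that $\rk(x)$ or $\rk(y)$ is finite. Then \playerR{} wins $\race_\lhd(x,y)$ if $\rk(x)\lhd\rk(y)$, and \playerS{} wins it otherwise.
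\item \playerR{} wins $\same(x,y)$ if $\rk(x)$ and $\rk(y)$ are finite and equal, and \playerS{} wins it otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
All moves below are provided by Lemma~\ref{lem:round}.

(a) If $\rk(x)\lhd\rk(y)$, then $n=\rk(x)$ is finite and \playerR{} does not lose in step~1.
If the race continues, \playerR{} ensures $\rk(y')\ge n-1$ in $\race_\le$ and $\rk(y')\ge n$ in $\race_<$, and then $\rk(x')\le n-1$.
The inequality is preserved and the rank of $x$ drops, so \playerR{} wins.

Otherwise $m=\rk(y)$ is finite and \playerS{} does not lose in step~1.
If the race continues, \playerS{} ensures $\rk(y')\le m-1$, and then $\rk(x')\ge m$ in $\race_\le$ and $\rk(x')\ge m-1$ in $\race_<$.
The inequality remains false, so \playerS{} wins.

(b) By (a) we may assume that neither rank is finite, and by symmetry that $\rk(x)\ge\rk(y)$.
\playerS{} selects $\race_\le(x,y)$.
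If $\rk(x)$ is ever $\infty$, \playerS{} keeps it so and wins.
Until then \playerS{} maintains
\[\rk(x)>\rk(y)\quad\text{or}\quad\rk(x)=\rk(y)\ge\omega,\]
which implies that $x$ is not terminal.
In step~2, \playerS{} ensures that $\beta=\rk(y')$ is below $\rk(y)$.
If $\beta+1<\rk(x)$, then \playerS{} ensures $\rk(x')\ge\beta+1$ in step~3.
Otherwise $\beta+1=\rk(y)=\rk(x)\ge\omega$.
Then $\beta\ge\omega$, and it suffices to ensure $\rk(x')\ge\beta$.
\qed
\end{proof}

A race consumes the positions that it compares, so it can take place only once in a play.
It can, however, be threatened after every step.
Let $x,y_1,y_2$ be positions of three duels, and write $y$ for $y_1;y_2$.
We call the triple \emph{balanced} if its ranks are finite and $\rk(x)=\rk(y_1)+\rk(y_2)$.
Its \emph{value} is then $(\rk(y_1),\rk(y_2))$.
For $i\in\{1,2\}$, the procedure $\dec_i$ works as follows.
\begin{enumerate}[topsep=0.5ex]
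\item A round is played on $y_i$ with \playerS{} attacking, and a round on $x$ with \playerR{} attacking.
\item \playerS{} may have the whole game decided by $\race_\le(x,y)$.
\item If \playerS{} declines, \playerR{} may have it decided by $\race_<(x,y)$.
\item If both decline, the procedure returns.
\end{enumerate}

\begin{proposition}
\label{prop:dec}
Suppose that $\dec_i$ starts from a balanced triple of value $(n_1,n_2)$ with $n_i>0$.
Each player has a strategy under which that player wins, or the procedure returns with a balanced triple in whose value $n_i$ is replaced by $n_i-1$ and the other entry is unchanged.
\end{proposition}
\begin{proof}
Let $n=n_1+n_2$, and use primes for the positions after step~1.

\playerR{} ensures $\rk(y_i')\ge n_i-1$ and $\rk(x')\le n-1$.
By Lemma~\ref{lem:seq}, $\rk(x')\le n-1\le\rk(y')$.
By Lemma~\ref{lem:race}(a), \playerR{} wins a race called in step~2, and wins by calling one in step~3 if $\rk(x')<\rk(y')$.
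In the remaining case both ranks equal $n-1$, and hence $\rk(y_i')=n_i-1$.

\playerS{} ensures $\rk(y_i')\le n_i-1$ and $\rk(x')\ge n-1$, so that $\rk(y')\le n-1\le\rk(x')$.
If $\rk(y')<\rk(x')$, then \playerS{} wins by calling the race in step~2.
Otherwise both ranks equal $n-1$, we have $\rk(y_i')=n_i-1$, and \playerS{} wins a race called in step~3.
\qed
\end{proof}

\section{Games on Compositions}
\label{sec:compositions}

Proposition~\ref{prop:dec} provides two counters that can be decremented and tested for zero.
We first encode the halting problem with such counters, and then find suitable duels in an arbitrary system.

\subsection{Decrement Programs}

A \emph{decrement program} is defined like a referee, but operates on two counters $c_1,c_2\in\mathbb{N}$.
In place of $\mathsf{move}$ and $\mathsf{test}$ it has the instruction ``if $c_i=0$, go to $\ell$; otherwise decrement $c_i$ and go to $\ell'$''.

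\begin{lemma}
\label{lem:program}
From a Turing machine $T$ one can compute a decrement program with the following properties.
If $T$ halts within $t$ steps, \playerR{} wins from all counter values $(n_1,n_2)$ with $n_1\ge t$ and $n_2\ge 2t$.
If $T$ does not halt, \playerS{} wins from all counter values.
\end{lemma}
\begin{proof}
Let the head start on cell $0$, and let halting configurations repeat forever.
The \emph{content} of a cell is its tape symbol, together with the control state if the head is on the cell.
Write $\Box$ for a blank cell without the head and $\gamma_{\mathit{init}}$ for the initial content of cell $0$.
For $i\in\mathbb{N}$ and $j\in\mathbb{Z}$, let $a(i,j)$ be the content of cell $j-i$ at time $i$.
Then $a(0,0)=\gamma_{\mathit{init}}$, $a(0,j)=\Box$ for $j>0$, and $a(i,j)=\Box$ for $j<0$.
For $i>0$ we have
\[a(i,j)=f\big(a(i-1,j-2),\,a(i-1,j-1),\,a(i-1,j)\big),\]
where $f$ is a finite function computable from $T$.

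The program has a location $\claimloc(\gamma)$ for every content $\gamma$.
If $c_1=0$ there, it tests $c_2$ for zero and lets \playerR{} win exactly if $\gamma=a(0,c_2)$.
Otherwise it decrements $c_1$.
\playerR{} picks a triple with $f(\gamma_2,\gamma_1,\gamma_0)=\gamma$, and loses if there is none.
\playerS{} picks $e\in\{0,1,2\}$, and the program tries to decrement $c_2$ exactly $e$ times.
If this fails, \playerR{} wins exactly if $\gamma_e=\Box$.
If it succeeds, the program continues at $\claimloc(\gamma_e)$.

By induction on $i$, \playerR{} wins from $\claimloc(\gamma)$ with counters $(i,j)$ if $\gamma=a(i,j)$, and \playerS{} wins otherwise.
Indeed, a correct claim is supported by the correct triple, while every triple supporting an incorrect claim has an incorrect entry.

At the start, \playerR{} may decrement the counters as often as desired, and then picks a location $\claimloc(\gamma)$ such that $\gamma$ contains a halting state.
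If $T$ halts within $t$ steps, such a claim is correct at $(t,j)$ for some $0\le j\le 2t$.
If $T$ does not halt, it is never correct.
\qed
\end{proof}

Let $\run_T$ be the procedure on triples $(x,y_1,y_2)$ obtained from this program by replacing the test $c_i=0$ with the test whether $y_i$ is terminal, and the decrement of $c_i$ with $\dec_i$.
Throughout $\run_T$, \playerR{} is the attacker on $x$, and \playerS{} is the attacker on $y_1$ and $y_2$.

\begin{proposition}
\label{prop:run}
Suppose that $\run_T$ starts from a balanced triple of value $(n_1,n_2)$.
If $T$ halts within $t$ steps, $n_1\ge t$ and $n_2\ge2t$, then \playerR{} wins.
If $T$ does not halt, then \playerS{} wins.
\end{proposition}
\begin{proof}
The winner of the decrement program follows a winning strategy for it, and plays each $\dec_i$ as in Proposition~\ref{prop:dec}.
Either that player wins inside some call of $\dec_i$, or all calls return and the values of the triples follow a play of the decrement program consistent with the strategy.
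\qed
\end{proof}

\subsection{Six Copies of an Arbitrary System}

The \emph{bisimulation duel} of a system has the pairs $(s,t)$ of reachable states as positions.
A pair is terminal if $\obs(s)\neq\obs(t)$.
Otherwise its options are the sets $\{s'\}\times\post(t)$ for $s'\in\post(s)$ and $\post(s)\times\{t'\}$ for $t'\in\post(t)$.
A referee can hold a position in two copies and test whether it is terminal.
It can also run a round with either player attacking: the attacker picks a copy and moves in it, and the defender moves in the other one.

Put $N_0=|O|$ and $N_{n+1}=|O|\cdot2^{N_n}$.

\begin{lemma}
\label{lem:depth}
If the index of $\Sys$ exceeds $N_n$, then its bisimulation duel has positions of all ranks $0,\ldots,n+1$.
\end{lemma}
\begin{proof}
Write $s\sim_m t$ if $\rk(s,t)>m$.
Then $s\sim_0t$ means $\obs(s)=\obs(t)$.
Moreover, $s\sim_{m+1}t$ means that $\obs(s)=\obs(t)$ and that each successor of either state is $\sim_m$-related to a successor of the other.
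By induction, $\sim_m$ is an equivalence with at most $N_m$ classes.
If no position has rank $n+1$, then $\sim_n$ equals $\sim_{n+1}$ and is a bisimulation, so the index is at most $N_n$.
Hence rank $n+1$ occurs, and the smaller ranks occur by Lemma~\ref{lem:round}(c).
\qed
\end{proof}

\begin{theorem}
\label{thm:main}
From a finite set $O$ and a Turing machine $T$ one can compute a referee $\Rf_T$ for six copies such that the following holds for every system $\Sys$ over $O$.
\begin{itemize}[topsep=0.5ex]
\item If $T$ does not halt, then \playerS{} wins $\Rf_T[\Sys]$.
\item If $T$ halts within $t$ steps and the index of $\Sys$ exceeds $N_{3t}$, then \playerR{} wins $\Rf_T[\Sys]$.
\end{itemize}
\end{theorem}
\begin{proof}
The referee treats $x=(s_1,s_2)$, $y_1=(s_3,s_4)$ and $y_2=(s_5,s_6)$ as positions of the bisimulation duel.
First, \playerR{} makes any number of moves in any of the copies.
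A play that never leaves this phase visits no goal state.
Then \playerS{} decides whether $\same(x,\,y_1;y_2)$ or $\run_T$ is played.
This description requires finitely many locations and depends only on $O$ and $T$.

By Lemmas~\ref{lem:seq} and~\ref{lem:race}(b), \playerR{} wins $\same(x,\,y_1;y_2)$ if the triple is balanced, and \playerS{} wins it otherwise.
If $T$ does not halt, \playerS{} therefore selects this game when the triple is not balanced, and selects $\run_T$ when it is.
This wins by Proposition~\ref{prop:run}.

Suppose that $T$ halts within $t$ steps and that the index exceeds $N_{3t}$.
By Lemma~\ref{lem:depth} there are pairs of reachable states of ranks $3t$, $t$ and $2t$.
From suitable initial states, \playerR{} moves $x$, $y_1$ and $y_2$ to these pairs.
The triple is balanced with value $(t,2t)$, so \playerR{} wins both continuations.
\qed
\end{proof}

\begin{corollary}[Dichotomy]
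\label{cor:dichotomy}
Fix any system $\Sys$, and consider the problem of deciding for a given referee $\Rf$ whether \playerR{} wins $\Rf[\Sys]$.
If $\Sys$ has finite index, the problem is decidable for referees with any number of copies.
Otherwise it is $\Sigma^0_1$-hard for referees with six copies.
\end{corollary}
\begin{proof}
Replacing $\Sys$ by the bisimulation quotient of its reachable part does not change the winner of a composition, because moves can be matched in each copy with equal observations.
If the index is finite, this yields a finite game.
Otherwise, Theorem~\ref{thm:main} shows that \playerR{} wins $\Rf_T[\Sys]$ if and only if $T$ halts.
\qed
\end{proof}

\begin{remark}[Parameterized systems]
Theorem~\ref{thm:main} also applies to families of finite systems.
For any family over $O$ with unbounded indices, it is undecidable whether \playerR{} wins $\Rf[\Sys]$ for some member $\Sys$.
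\end{remark}

\subsection{Compositions That Respect Ownership}

So far the referee could hand any copy to either player.
If the component is itself a game, it is natural to forbid this.
An \emph{arena} is a finitely branching system with one initial state in which the observation determines whether a state is a \emph{$1$-state} or a \emph{$2$-state}.
A \emph{strict referee} declares each copy to be \emph{plain} or \emph{dual}, and its $\mathsf{move}$ instructions do not name a player.
In a plain copy, \playerR{} moves from $1$-states and \playerS{} from $2$-states.
In a dual copy the roles are exchanged.

Following~\cite{AlurHKV98}, an \emph{alternating simulation} is a relation $R$ such that all $(s,t)\in R$ satisfy $\obs(s)=\obs(t)$ and:
\begin{itemize}[topsep=0.5ex]
\item for $1$-states, every $s'\in\post(s)$ has some $t'\in\post(t)$ with $(s',t')\in R$;
\item for $2$-states, every $t'\in\post(t)$ has some $s'\in\post(s)$ with $(s',t')\in R$.
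\end{itemize}
We write $\preceq$ for the largest alternating simulation, which is a preorder, and $s\approx t$ if $s\preceq t\preceq s$.
Two arenas are \emph{equivalent} if their initial states are related by $\approx$ in their disjoint union.

\begin{theorem}
\label{thm:owner}
Fix any arena $\Ar$, and consider the problem of deciding for a given strict referee $\Rf$ whether \playerR{} wins $\Rf[\Ar]$.
If $\Ar$ is equivalent to a finite arena, the problem is decidable.
Otherwise it is $\Sigma^0_1$-hard for referees with four plain and four dual copies.
\end{theorem}

The procedure $\run_T$ never changes the attacker of a duel, so it can be reused with simulation in place of bisimulation.
The game $\same$ is no longer available.
Instead, a balanced triple is produced by forcing \playerS{} to mirror the moves of \playerR{}.
The details are given in the appendix.

If all states are $1$-states, each copy is private to one player.
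Theorem~\ref{thm:owner} then says that such games are decidable exactly if the component is simulation equivalent to a finite system.

\section{Game Solving Modulo Theories}
\label{sec:theories}

We now turn to the logically represented games of~\cite{BaierCFFJS21,FarzanK18}.
Let $\Str$ be a structure with a finite signature.
An \emph{$\Str$-game} has finitely many variables, each ranging over $\Str$ or over the Booleans, and its states are their valuations.
One Boolean variable determines the owner.
The initial states, the goal states and the transitions are given by first-order formulas without parameters.
The \emph{winner problem} of $\Str$ asks whether \playerR{} wins a given $\Str$-game; the number of variables is not fixed.
The \emph{bisimulation quotient} of a game is taken over all its states, where one observes the owner of a state and whether it is initial or a goal state.

Every game can be read as a duel whose terminal positions are the goal states.
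At a non-goal trap $s$ the only option is $\{s\}$.
At other states of \playerR{} the options are the singletons of successors, and at other states of \playerS{} the only option is the set of all successors.
By Lemma~\ref{lem:round}, \playerR{} wins from $s$ exactly if $\rk(s)\neq\infty$.
The sets $D_0,D_1,\ldots$ are the stages of the usual attractor computation, and formulas for them can be computed.

\begin{theorem}
\label{thm:logic}
If $\Str$ has a decidable first-order theory, the following are equivalent.
\begin{enumerate}[label=(\arabic*),topsep=0.5ex]
\item Every $\Str$-game has a finite bisimulation quotient.
\item In every $\Str$-game, $D_n=D_{n+1}$ holds for some $n\in\mathbb{N}$.
\item The winner problem of $\Str$ is decidable.
\item In every $\Str$-game, the winning regions are first-order definable.
\item The $\Str$-games won by \playerS{} are recursively enumerable.
\end{enumerate}
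If these conditions fail, the winner problem is $\Sigma^0_1$-hard.
\end{theorem}
\begin{proof}
By induction each $D_n$ is a union of bisimilarity classes, so (1) implies (2).
If $D_n=D_{n+1}$, then $D_n$ is the winning region of \playerR{}.
This equality can be decided, so (2) implies (3) and (4).
Clearly (3) implies (5).

Call a set of states an \emph{invariant} if it contains no goal state, contains all successors of its \playerR{} states, and contains some successor of each of its \playerS{} states that is not a trap.
The winning region of \playerS{} is the largest invariant.
Under (4), \playerS{} wins exactly if some formula defines an invariant containing all initial states.
This can be checked for each formula, so (4) implies (5).

Finally, suppose that (1) fails for $\Gm$.
Regard $\Gm$ as a system $\Sys$ that may start in any state, with the observations above and an added sink.
Its index is infinite.
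The composition $\Rf_T[\Sys]$ is an $\Str$-game computable from $T$: it uses six copies of the variables of $\Gm$, and Boolean variables for the locations and the sinks.
By Theorem~\ref{thm:main}, \playerR{} wins it exactly if $T$ halts.
Hence the winner problem is $\Sigma^0_1$-hard and (5) fails.
\qed
\end{proof}

The reduction introduces no quantifiers, so it stays within the quantifier-free fragment if $\Gm$ does.
By (5), a sound and complete effective proof system for wins of \playerS{} exists only if the plain attractor computation always terminates.
Under (1), partition refinement computes formulas for the bisimilarity classes.
By the termination theorem of~\cite{BaierCFFJS21}, the causality-based algorithm, used with interpolants that respect bisimilarity, is thus a decision procedure over every such structure that admits one.

\begin{remark}[Other objectives]
Under (3), the last paragraph of the proof shows that every definable system with finitely many definable observations has finite index.
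Taking priorities as observations, we conclude that if reachability games over $\Str$ are decidable, then so are parity games.
\end{remark}

There is a second gap above the decidable case.
Say that \emph{unrolling is complete} for $\Str$ if, in every $\Str$-game, every state from which \playerR{} wins has finite rank.

\begin{theorem}[Trichotomy]
\label{thm:tri}
If $\Str$ has a decidable first-order theory, exactly one of the following holds.
\begin{enumerate}[label=(\roman*),topsep=0.5ex,leftmargin=2.2em]
\item All $\Str$-games have finite bisimulation quotients, and the winner problem is decidable.
\item Some $\Str$-game has an infinite quotient, unrolling is complete, and the winner problem is $\Sigma^0_1$-complete.
\item Unrolling is not complete, and the winner problem is $\Pi^1_1$-hard. It is $\Pi^1_1$-complete if $\Str$ is a computable structure.
\end{enumerate}
\end{theorem}

The proof is given in the appendix.
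In particular, if any sound procedure eventually confirms every win of \playerR{}, then bounded unrolling already does.

\section{Case Studies}
\label{sec:cases}

The following examples test the hypotheses of our theorems and show that all three cases of Theorem~\ref{thm:tri} occur.

\subsection{A Counter Without Zero Tests}

Consider the system with states $(n,o)\in\mathbb{N}\times\{+,-\}$, initial state $(0,+)$ and observation $o$.
It has transitions from $(n,o)$ to $(n+1,+)$ and, if $n>0$, to $(n-1,-)$.
Its index is infinite, since $n$ is the largest possible number of consecutive decrements.
Its compositions are games on vector addition systems with states, so Corollary~\ref{cor:dichotomy} recovers their undecidability~\cite{AbdullaBO08}.

With one copy we obtain pushdown games, which are decidable~\cite{Walukiewicz01}.
Hence more than one copy is needed in Corollary~\ref{cor:dichotomy}.
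If all states are $1$-states and all copies are plain, we obtain single-sided games, which are decidable in every dimension~\cite{AbdullaMSS13}.
Hence dual copies are needed in Theorem~\ref{thm:owner}, and neither result extends to one-player games.

\subsection{Linear Orders}

Register games are decidable over $(\mathbb{Q},<)$ and undecidable over $(\mathbb{N},<)$~\cite{ExibardFK21}.
We can now treat all linear orders.

\begin{corollary}
The winner problem of an infinite linear order $\Str$ is decidable if and only if the theory of $\Str$ is $\omega$-categorical.
\end{corollary}
\begin{proof}
By the Ryll-Nardzewski theorem~\cite{Hodges93}, the theory is $\omega$-categorical exactly if, for each $k$, the $k$-tuples of $\Str$ have finitely many first-order types.
In that case each type is defined by a formula, so having the same type and the same Boolean values is a bisimulation in every game.
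An $\omega$-categorical theory of a linear order is finitely axiomatizable~\cite{Rosenstein69}, and hence decidable.
Thus Theorem~\ref{thm:logic} applies.

Conversely, let the winner problem be decidable.
Consider the system whose states, all initial, consist of three elements of $\Str$ and a number in $\{1,2,3\}$.
A transition overwrites one element arbitrarily and records its number.
One observes this number and the relative order of the elements.
The compositions of this system are $\Str$-games, so its index is finite by Corollary~\ref{cor:dichotomy}.
By induction on formulas, bisimilar states satisfy the same formulas with three variables.
Over linear orders, every formula with at most two free variables is equivalent to one with three variables in total~\cite{ImmermanK89}.
So pairs have finitely many types.
The type of an increasing tuple is determined by the types of its consecutive pairs, since ordered sums preserve elementary equivalence~\cite{Rosenstein82}.
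Hence $k$-tuples have finitely many types for every $k$.
\qed
\end{proof}

\subsection{Other Background Theories}

In general, case (i) is wider than $\omega$-categoricity.
Let $\Str$ be an equivalence relation with exactly one class of each positive finite size and no other classes.
Its elements have infinitely many types.
Call two tuples \emph{$m$-alike} if they have the same pattern of equalities and equivalences, and the same class sizes after truncation at $m$.
If two tuples of length below $m$ are $m$-alike, any extension of one by an element can be matched in the other.
Thus $m$-alike tuples satisfy the same formulas with $m$ variables.
Being $m$-alike, with equal Boolean values, is therefore a bisimulation of finite index in any game written with at most $m$ variables, counting primed and bound ones.
The same argument lets us evaluate a sentence with $m$ variables in the finite structure that has one class of each size below $m$ and $m$ classes of size $m$.
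So the theory is decidable, and so is the winner problem.

The field of complex numbers belongs to case (ii).
The game that decrements $x$ until $x=0$ has unbounded finite ranks.
If unrolling were incomplete, some state of \playerS{} would have successors whose ranks are all finite but unbounded (see the proof of Theorem~\ref{thm:tri}).
As the field is $\omega$-saturated~\cite{Hodges93}, that state would also have a successor outside all $D_n$, a contradiction.

The order $(\mathbb{Z},<)$ and linear arithmetic over $\mathbb{Z}$, $\mathbb{Q}$ or $\mathbb{R}$ belong to case (iii).
A state of rank $\omega$ arises when \playerS{} picks $x$ and $y$ and must then keep decreasing $y$ by at least one, the goal being $y\le x$.

\section{Conclusion}

A class of games that contains all compositions of its components can be decidable only if each component is finite up to bisimilarity.
If composition respects ownership up to duality, the same holds for finitely branching components with alternating simulation equivalence.
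Decidable classes that go beyond finite quotients must therefore restrict how components interact, as pushdown games and single-sided games do.
For games given by formulas over a structure with a decidable theory, the finite-quotient guarantee already covers every structure over which the winner can be decided.

Two questions remain open.
The least number of copies for which Corollary~\ref{cor:dichotomy} holds lies between two and six, and we do not know whether two always suffice.
Also, the proof of Theorem~\ref{thm:owner} uses finite branching to find optimal moves, and we have no corresponding criterion for infinitely branching arenas.

\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:owner}}

{\it Decidability.}
Let $\Ar$ be equivalent to a finite arena $\Fin$.
We show that $\Rf[\Ar]$ and $\Rf[\Fin]$ have the same winner.
Suppose that \playerR{} has a winning strategy in one of them.
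\playerR{} plays the other game while maintaining a shadow play that follows this strategy and visits the same locations.
If a copy has shadow state $s$ and real state $t$, we maintain $s\preceq t$ for plain copies and $t\preceq s$ for dual copies.
By the definition of alternating simulation, each shadow move of \playerR{} can be matched in the real play, and each real move of \playerS{} can be matched in the shadow play.
Tests have equal outcomes, so the real play reaches a $\mathsf{win}$ location.

For the rest of the proof, assume that $\Ar$ is not equivalent to a finite arena.

\medskip
{\it The simulation duel.}
Its positions are the pairs $(s,t)$ of states, and a pair is terminal if the observations differ.
The options at a pair of $1$-states are the sets $\{s'\}\times\post(t)$ for $s'\in\post(s)$.
The options at a pair of $2$-states are the sets $\post(s)\times\{t'\}$ for $t'\in\post(t)$.
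By Lemma~\ref{lem:round}, $\rk(s,t)=\infty$ holds exactly if $s\preceq t$.
All options are finite, so every other rank is finite.
The same is true in sequential compositions of this duel.

Write $s\preceq_n t$ if $\rk(s,t)>n$.
Then $\preceq_0$ is equality of observations, and $\preceq_{n+1}$ is given by the conditions for an alternating simulation with $\preceq_n$ required of the successors.
By induction, $\preceq_n$ is a preorder containing $\preceq$, and its associated equivalence has at most $N_n$ classes.
In particular, $\rk(s,t)$ depends only on the $\approx$-classes of $s$ and $t$.

A strict referee can run this duel on a plain and a dual copy.
The attacker is \playerR{} if the left copy is plain, and \playerS{} if the left copy is dual.

\medskip
{\it Optimal transitions.}
Call $s\to s'$ \emph{optimal} if $s$ is a $1$-state and $s'$ is $\preceq$-maximal in $\post(s)$, or $s$ is a $2$-state and $s'$ is $\preceq$-minimal in $\post(s)$.
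By finite branching, every successor of a $1$-state lies below an optimal one, and every successor of a $2$-state lies above an optimal one.
Let $s\approx t$, and let $s\to s'$ be optimal.
We claim:
\begin{enumerate}[label=(\Alph*),topsep=0.5ex,leftmargin=2.2em]
\item If $t\to t'$, where $s'\preceq t'$ in the case of $1$-states and $t'\preceq s'$ in the case of $2$-states, then $s'\approx t'$.
\item There is an optimal transition $t\to t'$ with $s'\approx t'$.
\end{enumerate}
For (A) and $1$-states, $t\preceq s$ gives $s''\in\post(s)$ with $s'\preceq t'\preceq s''$, and maximality gives $s''\preceq s'$.
For $2$-states, $s\preceq t$ gives $s''\in\post(s)$ with $s''\preceq t'\preceq s'$, and minimality gives $s'\preceq s''$.
For (B), the relation $s\approx t$ provides some $t'$ as in (A).
It can be replaced by an optimal successor without violating the hypothesis of (A).

\medskip
{\it Large ranks.}
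Let $U$ be the set of states reachable from the initial state $\iota$ by optimal transitions.
We claim that $U\times U$ contains positions of arbitrarily large finite rank.
Otherwise $\preceq$ and $\preceq_n$ agree on $U$ for some $n$, and $U$ has finitely many $\approx$-classes.
Let $\Fin$ be the arena on these classes with initial state $[\iota]$, inherited observations, and $[u]\to[u']$ for all optimal transitions $u\to u'$ with $u\in U$.
By (B), the successors of $[u]$ are the classes of the optimal successors of $u$, for every representative $u\in U$.

The relations $\{(s,[u])\mid s\preceq u\}$ and $\{([u],s)\mid u\preceq s\}$ are alternating simulations.
Indeed, a move of $[u]$ that has to be matched comes from a move of $u$, which $s$ can match.
A move of $s$ that has to be matched can be matched by $u$, and hence by an optimal move of $u$.
Thus $\iota\approx[\iota]$, contrary to our assumption.

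\medskip
{\it The referee.}
For $j=1,\ldots,4$, the $j$-th \emph{twin} consists of a plain copy with state $u_j$ and a dual copy with state $v_j$.
In a first phase, \playerR{} may repeatedly select a twin to advance.
Its two states have equal observations, so exactly one of them is to be moved by \playerR{}.
\playerR{} moves there, and then \playerS{} moves in the other copy.
If the observations now differ, \playerR{} wins.
Otherwise \playerR{} may have the whole game decided by attacking on $(u_j,v_j)$, winning exactly if a terminal position is reached.

When \playerR{} ends the first phase, put
\[x_1=(u_1,v_2),\quad y_1=(v_1,u_2),\quad x_2=(u_3,v_4),\quad y_2=(v_3,u_4),\quad x=x_1;x_2.\]
\playerR{} is the attacker on $x$, and \playerS{} on $y_1$ and $y_2$, as $\run_T$ requires.
\playerS{} now decides whether $\run_T$ is played, or whether \playerR{} has to win by reaching a terminal position from $x$.

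\medskip
{\it Case 1: $T$ does not halt.}
In the first phase \playerS{} repeats each move of \playerR{}, so $u_j=v_j$ after every advance.
Such a pair has rank $\infty$, and an attack on it fails.
At the end of the phase $x_i=y_i$ for $i=1,2$.
If $\rk(x)=\infty$, then \playerS{} wins by making \playerR{} attack on $x$.
Otherwise $\rk(x)$ is finite, the triple $(x,y_1,y_2)$ is balanced by Lemma~\ref{lem:seq}, and \playerS{} wins $\run_T$ by Proposition~\ref{prop:run}.

\medskip
{\it Case 2: $T$ halts within $t$ steps.}
Choose $p_1,\ldots,p_4\in U$ such that $n_1=\rk(p_1,p_2)$ and $n_2=\rk(p_3,p_4)$ are finite and at least $2t$.
\playerR{} guides the $j$-th twin along a path of optimal transitions from $\iota$ to $p_j$, keeping both of its states $\approx$-equivalent to the current state of the path.
By (B), \playerR{} has an optimal move to a state equivalent to the next state of the path.
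If $u_j\preceq v_j$ fails after the answer of \playerS{}, then \playerR{} attacks and wins.
Otherwise $u_j\approx v_j$ by (A), because \playerR{} has moved $u_j$ in the case of $1$-states and $v_j$ in the case of $2$-states.
At the end $u_j\approx v_j\approx p_j$ for all $j$, so $\rk(x_i)=\rk(y_i)=n_i$.
The triple is balanced with value $(n_1,n_2)$, and \playerR{} wins both continuations.
\qed

\subsection*{Proof of Theorem~\ref{thm:tri}}

In case (i), the winner problem is decidable and unrolling is complete by Theorem~\ref{thm:logic}.
So the three cases are exclusive and exhaustive once their complexity claims are established.

If unrolling is complete, \playerR{} wins exactly if some $D_n$ contains an initial state, which is a $\Sigma^0_1$ condition.
Together with the hardness statement of Theorem~\ref{thm:logic}, this settles case (ii).
If $\Str$ is computable, truth in $\Str$ is hyperarithmetical.
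The existence of an invariant containing all initial states is then a $\Sigma^1_1$ condition, so the winner problem is in $\Pi^1_1$.

It remains to prove $\Pi^1_1$-hardness when some $\Str$-game $\Gm$ has a state of infinite ordinal rank.
Take such a state of least rank.
By Lemma~\ref{lem:round}(a), it has an option in which all ranks are finite.
Hence its rank is $\omega$, and the ranks in this option are unbounded.
So the state belongs to \playerS{}, and the option is its set of successors.
By Lemma~\ref{lem:round}(c), all finite ranks occur in $\Gm$.

\medskip
{\it The source problem.}
Consider counter machines that start with all counters at zero and have, besides increment, zero test with decrement, and halt, an instruction $\mathsf{guess}(c)$ that adds an arbitrary natural number to $c$.
Such a machine can guess a branch of a computable tree over $\mathbb{N}$ and halt when the branch leaves the tree.
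Well-foundedness of computable trees is $\Pi^1_1$-complete~\cite{Rogers67}, so it is $\Pi^1_1$-hard to decide whether all runs of a given machine halt.

\medskip
{\it The game.}
We use finitely many \emph{registers}, each a copy of the variables of $\Gm$.
An $\Str$-game can copy a register, let a player overwrite it, and play rounds on it in the duel of $\Gm$.
There is one register $c$ for each counter, representing the value $\rk(c)$.
Initially these registers hold goal states, and a further register $z$ holds a state of \playerS{} that is neither a goal state nor a trap.

First, \playerS{} may challenge $z$.
In that case \playerS{} picks a successor $y$ of $z$, \playerR{} picks a successor $y'$ of $z$, and the game is decided by $\race_<(y,y')$.
By Lemma~\ref{lem:race}(a), \playerR{} wins the challenge if $\rk(z)=\omega$.
If $\rk(z)$ is finite, \playerS{} wins it by picking a successor of maximal rank.

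If there is no challenge, the machine is simulated, and \playerR{} wins when it halts.
Let $e$ be the position of rank $1$ in a fixed duel with two positions.
\begin{itemize}[topsep=0.5ex]
\item A zero test checks whether $c$ holds a goal state.
\item For an increment, \playerR{} writes a state into a spare register $d$. \playerS{} may have the game decided by $\same(e;c,\,d)$. Otherwise $d$ is copied to $c$.
\item A decrement works in the same way, with $\same(e;d,\,c)$.
\item For $\mathsf{guess}(c)$, the register $z$ is copied to a register $w$, and the following is repeated until \playerS{} decides to stop, possibly at once. A round is played on $w$ with \playerR{} attacking. If $w$ is now terminal, \playerR{} wins. Otherwise $c$ is incremented as above.
\end{itemize}
By Lemmas~\ref{lem:seq} and~\ref{lem:race}(b), \playerR{} wins the check of an update exactly if $d$ has the correct finite rank.
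A correct choice of $d$ always exists.
The game is computable from the machine.

\medskip
{\it Correctness.}
Suppose that all runs halt.
\playerR{} starts with $\rk(z)=\omega$, performs all updates correctly, and lowers $\rk(w)$ in every round on $w$.
Then \playerR{} wins all challenges and checks.
Each $\mathsf{guess}$ either ends after finitely many increments or is won by \playerR{}.
Unless \playerR{} has won earlier, the play follows a run of the machine and reaches its halting instruction.

Suppose that some run is infinite.
If $\rk(z)$ is finite, \playerS{} wins by challenging $z$.
Otherwise, for any given $n$, \playerS{} can keep $w$ non-terminal for $n$ rounds by Lemma~\ref{lem:round}(b).
So \playerS{} can reproduce all guesses of the infinite run, and wins by checking any incorrect update.
If all updates are correct, the play follows the infinite run and never visits a goal state.
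\qed

\end{document}
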